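\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\U}{\mathrm U}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cum}{\operatorname{cum}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{subsection}

\begin{document}

\title[Totally Positive Ensembles]{Totally Positive Ensembles and the Gaussian Fluctuations of their Eigenvalues}
\author{Claude}
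\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The central limit theorem of Costin, Lebowitz and Soshnikov is extended to a class of determinantal point processes whose kernels need not be Hermitian. The class consists of the biorthogonal ensembles, on one or several levels, that are built from totally positive data. It includes chains of coupled Hermitian matrices, singular values of products of Ginibre matrices, non-intersecting Brownian bridges and Brownian motion on $\U(N)$. A linear statistic is shown to be asymptotically normal whenever its standard deviation is large compared with the total variation of the test functions, and the number of points in an interval is a sum of independent Bernoulli variables. For coupled matrices and Ginibre products we also prove that the variance of the counting function is at least of order $\log N$ wherever the density is of order $N$. This gives Gaussian fluctuations of almost all unfolded eigenvalues, in particular for the two-matrix model with general potentials, without any asymptotic analysis of the kernel.
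\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One of the most useful general facts about determinantal point processes is that their counting statistics become Gaussian as soon as the variance diverges. This was found by Costin and Lebowitz~\cite{CL} for the sine kernel, and extended to general kernels and to linear statistics by Soshnikov~\cite{Sosh}. It is explained by the observation that the number of points in a set is distributed as a sum of independent Bernoulli variables, whose parameters are the eigenvalues of the restricted kernel~\cite{HKPV}. Local limit theorems~\cite{FL} and Gustavsson's theorem on single eigenvalues of the Gaussian unitary ensemble~\cite{Gust} are consequences. The argument requires a Hermitian kernel. The kernels of biorthogonal ensembles~\cite{Bor99} and of coupled matrices~\cite{EM} are in general not Hermitian, and so the problem arises of whether the theorem holds for them.

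There are several partial answers. For a non-Hermitian kernel the Bernoulli representation survives if the eigenvalues happen to be real~\cite{Poinas}. Central limit theorems are known for $J$-Hermitian kernels~\cite{LQW}, and for kernels that are bounded operators, under growth conditions~\cite{Bor08}. Smooth statistics can be treated when the recurrence coefficients or the generating functions of the model are under control~\cite{BD,Duits,GS}. Counting statistics of particular limiting processes have been obtained from Riemann--Hilbert problems~\cite{CC,DXZ}, while the results on single eigenvalues in~\cite{LS,BMP} concern Wigner matrices and one-matrix models. In another direction, Nikeghbali~\cite{Nik} has recently proved the Bernoulli representation for half-lines in $\beta$-ensembles with an arbitrary continuous positive weight. Our aim is to solve the problem for all ensembles whose determinants are separately non-negative, as they are in the standard matrix models.

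Definition~\ref{def:TP} of Section~\ref{sec:TP} introduces these \emph{totally positive ensembles}. They have $N$ points $x_1^t<\dots<x_N^t$ on each of the levels $t=1,\dots,T$, with a joint density proportional to
\begin{equation}\label{jpdf}
\det[\phi_a(x_b^1)]_{a,b=1}^N\ \prod_{t=1}^{T-1}\det[W_t(x_a^t,x_b^{t+1})]_{a,b=1}^N\ \det[\psi_a(x_b^T)]_{a,b=1}^N .
\end{equation}
For $T=1$ the only requirement is that both determinants are non-negative on ordered points. We measure a real function $f$ by its cyclic variation
\begin{equation}\label{variation}
v(f)=\sup\Big\{\sum_{a=1}^n|f(y_{a+1})-f(y_a)|\ :\ n\geq1,\ y_1<\dots<y_n,\ y_{n+1}=y_1\Big\},
\end{equation}
which is at most twice the usual total variation. The indicator function of an interval has $v(f)\leq2$. The standard normal distribution function is denoted by $\mathcal N$.

\begin{theorem}[Central Limit Theorem without a Hermitian Kernel]\label{thm:clt}\

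Consider a totally positive ensemble, real Borel functions $f_1,\dots,f_T$ with $v=\sum_tv(f_t)<\infty$, and the statistic $X=\sum_{t=1}^T\sum_{a=1}^Nf_t(x_a^t)$. If $\sigma^2=\Var X>0$, then the cumulants satisfy
\begin{equation}\label{cumulants}
|\cum_k(X)|\leq k!\,(v/\pi)^{k-2}\sigma^2\qquad(k\geq3),
\end{equation}
and
\begin{equation}\label{BE}
\sup_{y\in\R}\left|\Prob\left(\frac{X-\E X}{\sigma}\leq y\right)-\mathcal N(y)\right|\leq\frac{6v}{\sigma}.
\end{equation}
Moreover, the number of points of any one level in any interval is distributed as a sum of independent Bernoulli variables.
\end{theorem}

We prove this in subsection~\ref{sec:normal}. The bounds do not depend on $N$, on $T$ or on the data in~\eqref{jpdf}. In contrast to the Hermitian case, the variation cannot be replaced by the supremum norm. The example in subsection~\ref{sec:sharp} shows this, and it also shows that the sign conditions cannot be dropped.

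To apply Theorem~\ref{thm:clt} one has to know that the variance diverges. The usual route to this is an asymptotic analysis of the kernel, which is difficult already for the two-matrix model. We avoid it by using a second feature of the matrix models. The eigenvalues of one matrix in a chain, and the squared singular values of a Ginibre product, have a density
\begin{equation}\label{convex}
p(x)=\frac1Z\,\Delta_N(x)^2\,\Theta(x)\prod_{a=1}^Ne^{-V(x_a)},\qquad \Delta_N(x)=\prod_{a<b}(x_b-x_a),
\end{equation}
on $E^N$. Here $E$ is an open interval, and $\Theta\in C^2(E^N)$ is positive, symmetric and \emph{logarithmically convex}. For such a density we write
\begin{equation}\label{counting}
h(y)=\#\{a:x_a\leq y\},\qquad m(y)=\E h(y),\qquad \rho(y)=N\int p(y,x_2,\dots,x_N)\,dx_2\cdots dx_N .
\end{equation}
If $x_{(k)}$ is the $k$th smallest point, then $m(x_{(k)})$ is the $k$th unfolded eigenvalue.

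\begin{theorem}[Logarithmic Variance and Gaussian Eigenvalues]\label{thm:eigen}\

Consider the density~\eqref{convex} with $N\geq2$. Let $I$ be a compact interval whose open $\ell$-neighbourhood lies in $E$. Suppose that on this neighbourhood $V$ is $C^2$ and $V''\leq\kappa N/\ell^2$, where $\kappa\geq1$.
\begin{enumerate}
\item There is an absolute constant $c>0$ such that
\begin{equation}\label{lower}
\Var h(y)\geq\frac{c}{\kappa^{3/2}}\left(\frac{\ell\rho(y)}{N}\right)^2\log N\qquad\text{for all }y\in I.
\end{equation}
\item Suppose in addition that the points form one level of a totally positive ensemble. Let $N\to\infty$ with $I,\ell,\kappa$ fixed, while $V$ and $\Theta$ may depend on $N$, and let $\delta=\delta_N>0$ satisfy $\delta^2\log N\to\infty$. Then $h(y)$ is asymptotically normal, uniformly over the $y\in I$ with $\rho(y)\geq\delta N$. Furthermore, for all but at most $\delta N|I|$ of the integers $k$ with $[k-1,k]\subset m(I)$, there are numbers $\sigma_k\geq c'\delta\sqrt{\log N}$ such that
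\begin{equation}\label{single}
\sup_{s\in\R}\left|\Prob\left(\frac{m(x_{(k)})-k}{\sigma_k}\leq s\right)-\mathcal N(s)\right|\longrightarrow0
\end{equation}
uniformly in $k$. Here $c'>0$ depends only on $\ell$ and $\kappa$.
\end{enumerate}
\end{theorem}

The proof occupies Section~\ref{sec:eigen}. With $\delta=(\log N)^{-1/4}$ there are only $o(N)$ exceptional indices. No limiting density, local law or one-cut condition is assumed. In a chain of matrices the hypothesis involves only the potential of the matrix that is observed. We do not prove an upper bound matching~\eqref{lower}, and so the normalisation is by the exact mean and variance of $h$.

The link between total positivity and the normal law is a zero-free strip for the Laplace transform of $X$ (Proposition~\ref{prop:strip}). It has precedents in the reality of the spectrum of a totally positive matrix~\cite{Karlin} and in Purbhoo's theorem that the minors of a single totally non-negative subspace generate a stable polynomial~\cite{Pur}. For the count in one interval, a close combinatorial relative is the height of a dimer model on a cylinder, whose positivity properties are studied in~\cite{Pyl}. To treat arbitrary test functions on several levels we count sign changes cyclically, in the manner of~\cite{MSW}, and average the count over a phase.

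\section{Totally Positive Ensembles}\label{sec:TP}

In subsection~\ref{sec:def} we define the ensembles and show that their data can be approximated by matrices with strictly positive minors. Subsection~\ref{sec:zeros} locates the zeros of the Laplace transform, and subsection~\ref{sec:normal} deduces Theorem~\ref{thm:clt}. The matrix models are placed in this framework in subsection~\ref{sec:examples}.

\subsection{From Biorthogonal Ensembles to Totally Positive Ensembles}\label{sec:def}

A minor of order $k$ of a real kernel $W$ is a determinant $\det[W(x_a,y_b)]_{a,b=1}^k$ with $x_1<\dots<x_k$ and $y_1<\dots<y_k$. The kernel has infinite rank if it has non-zero minors of every order.

\begin{definition}[Totally Positive Ensemble]\label{def:TP}\

Let $E_1,\dots,E_T\subset\R$ be Borel sets with $\sigma$-finite measures $\mu_1,\dots,\mu_T$. Let $\phi_a$, $W_t$ and $\psi_a$ be real Borel functions on $E_1$, $E_t\times E_{t+1}$ and $E_T$, respectively, such that
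\begin{enumerate}
\item $\det[\phi_a(x_b)]_{a,b=1}^N\geq0$ and $\det[\psi_a(x_b)]_{a,b=1}^N\geq0$ whenever $x_1<\dots<x_N$;
\item for each $t$, either all minors of $W_t$ are non-negative, or $W_t$ has infinite rank and its minors of all orders $k\equiv N\pmod2$ are non-negative.
\end{enumerate}
Suppose that the integral $Z$ of~\eqref{jpdf} over the ordered configurations, with respect to $\prod_{t,a}d\mu_t(x_a^t)$, is positive and finite. The resulting probability measure is called a totally positive ensemble.
\end{definition}

The second alternative in (2) is designed for points on a circle. Moving one point through the cut permutes the points cyclically, which produces the sign $(-1)^{N-1}$, and so only one parity of the order is relevant there.

\begin{lemma}[Approximation by Strictly Positive Data]\label{lem:approx}\

\begin{enumerate}
\item An $N\times n$ matrix of rank $N$ with non-negative minors of order $N$ is a limit of matrices with positive minors of order $N$.
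\item Let $W$ satisfy condition (2) of Definition~\ref{def:TP}, and let $x_1\leq\dots\leq x_n$ and $y_1\leq\dots\leq y_n$. Then $[W(x_a,y_b)]_{a,b=1}^n$ is a limit of invertible matrices whose minors of all orders $k\equiv N\pmod 2$ are positive.
\end{enumerate}
\end{lemma}

{\bf Proof of Lemma~\ref{lem:approx}:}

We use the standard Gaussian smoothing~\cite{Karlin}. For $0<\epsilon<1$ the square matrix $\Gamma_\epsilon=[\epsilon^{(a-b)^2}]$ has only positive minors, and it tends to the identity as $\epsilon\to0$. Multiplying by $\Gamma_\epsilon$ from the right gives (1), by the Cauchy--Binet formula.

For (2), we first realise the matrix as a submatrix of a $2n\times2n$ matrix $W'$ of rank at least $n$, whose minors of orders $k\equiv N$ are non-negative. Under the first alternative we take the direct sum with the identity. Under the second we insert, in their proper order, the $n$ row and $n$ column arguments of a non-zero minor. For each $k\leq n$ with $k\equiv N$, the matrix $W'$ then has a positive minor of order $k$. Hence all minors of order $k$ of $\Gamma_\epsilon W'\Gamma_\epsilon$ are positive. We restrict this product to the original rows and columns. Strict positivity is an open condition, so a further small perturbation makes the result invertible.
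\hfill$\square$

\subsection{Sign Changes and the Zeros of the Laplace Transform}\label{sec:zeros}

For a non-zero row vector $u\in\R^n$, let $S(u)$ be the number of its sign changes after the zero entries are deleted. The following facts are classical~\cite{Karlin}. We include the proof because minors of only one order are available.

\begin{lemma}[Variation Diminishing Property]\label{lem:vd}\

Let $1\leq k\leq n$. Let $A$ be a $k\times n$ and $W$ an $n\times n$ matrix, both with positive minors of order $k$, and let $0\neq u\in\R^n$.
\begin{enumerate}
\item If $u$ lies in the row space of $A$, then $S(u)\leq k-1$.
\item If $uA^{\top}=0$, then $S(u)\geq k$.
\item If $S(u)\leq k-1$, then $uW\neq0$ and $S(uW)\leq k-1$.
\end{enumerate}
\end{lemma}

{\bf Proof of Lemma~\ref{lem:vd}:}

Suppose that $u$ has $k+1$ non-zero entries of alternating signs. Place $u$ above $A$ and keep the corresponding columns. In the expansion of this determinant along the first row, all terms are non-zero and of one sign. Thus $u$ is not in the row space of $A$, which proves (1).

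Now let $S(u)\leq k-1$. Split $\{1,\dots,n\}$ into $k$ non-empty consecutive blocks, on none of which $u$ changes sign. Let $B$ be the $k\times n$ matrix whose $j$th row is supported on the $j$th block, where it has the entries $|u_a|$, or the entries $1$ if $u$ vanishes on the whole block. Then $u=\gamma B$ for some $\gamma\neq0$, and the minors of order $k$ of $B$ are non-negative and not all zero. The Cauchy--Binet formula gives $\det(BA^\top)>0$, so that $uA^\top\neq0$. This proves (2). It also shows that $BW$ has positive minors of order $k$, so (3) follows from (1).
\hfill$\square$

Let $S^\circ(u)$ be that one of the numbers $S(u)$ and $S(u)+1$ which is congruent to $N-1$ modulo $2$. It is the number of sign changes in the list of the non-zero entries of $u$, extended by $(-1)^{N-1}$ times the first of them. For a non-zero complex vector $u$ we define
\begin{equation}\label{length}
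L(u)=\int_0^\pi S^\circ\big(\Re(e^{i\alpha}u)\big)\,d\alpha .
\end{equation}
Let $z_1,\dots,z_r$ be the non-zero entries of $u$ in their order, and put $z_{r+1}=(-1)^{N-1}z_1$. The set of $\alpha\in[0,\pi]$ for which $\Re(e^{i\alpha}z_j)$ and $\Re(e^{i\alpha}z_{j+1})$ have opposite signs has measure $\angle(z_j,z_{j+1})\in[0,\pi]$, the angle between the two numbers. Therefore
\begin{equation}\label{crofton}
L(u)=\sum_{j=1}^r\angle(z_j,z_{j+1}).
\end{equation}
This is Crofton's formula, used as in Milnor's work on total curvature~\cite{Milnor}. The variation of the argument of a complex weight also plays a role in the theory of non-Hermitian orthogonal polynomials~\cite{BKT}. For us, Eq.~\eqref{length} controls the action of the real matrices, and Eq.~\eqref{crofton} controls the action of the complex weights.

\begin{proposition}[Zero-Free Strip]\label{prop:strip}\

Let $X$ and $v$ be as in Theorem~\ref{thm:clt}. Then $\E e^{\lambda X}\neq0$ for all $\lambda\in\mathbb C$ with $v\,|\Im\lambda|<2\pi$.
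\end{proposition}

{\bf Proof of Proposition~\ref{prop:strip}:}

\textit{\underline{Strictly positive matrices.}} Let every $E_t$ be $\{1,\dots,n\}$ with the counting measure. Assume that the $N\times n$ matrices $\Phi=[\phi_a(b)]$ and $\Psi=[\psi_a(b)]$ have positive minors of order $N$, and that each $W_t$ is invertible with positive minors of all orders $k\equiv N$. With $D_t=\diag(e^{\lambda f_t(1)},\dots,e^{\lambda f_t(n)})$, the Cauchy--Binet formula gives
\begin{equation}
Z\,\E e^{\lambda X}=\det\big(\Phi D_1W_1D_2\cdots W_{T-1}D_T\Psi^\top\big).
\end{equation}
Suppose that this vanishes. Then the complex row space of $\Phi$ contains a vector $u^{(0)}\neq0$ such that the non-zero vector $u^{(1)}=u^{(0)}D_1W_1\cdots W_{T-1}D_T$ satisfies $u^{(1)}\Psi^\top=0$. We apply parts (1) and (2) of Lemma~\ref{lem:vd} to $\Re(e^{i\alpha}u^{(0)})$ and $\Re(e^{i\alpha}u^{(1)})$. The first of these has $S^\circ\leq N-1$. The second has $S\geq N$, and hence $S^\circ\geq N+1$ by parity. It follows that
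\begin{equation}\label{gap}
L(u^{(0)})\leq(N-1)\pi,\qquad L(u^{(1)})\geq(N+1)\pi .
\end{equation}

For a real $u\neq0$ we have $S^\circ(uW_t)\leq S^\circ(u)$. Indeed, $k=S^\circ(u)+1$ has the parity of $N$, and $S(uW_t)\leq k-1$ holds by Lemma~\ref{lem:vd}(3) if $k\leq n$ and trivially if $k>n$. By~\eqref{length}, therefore, $L(uW_t)\leq L(u)$ for all complex $u\neq0$. On the other hand, Eq.~\eqref{crofton} and the triangle inequality for angles give
\begin{equation}
L(uD_t)\leq L(u)+v(f_t)\,|\Im\lambda| .
\end{equation}
Altogether $L(u^{(1)})\leq L(u^{(0)})+v|\Im\lambda|$. Comparison with~\eqref{gap} yields $v|\Im\lambda|\geq2\pi$.

\textit{\underline{The general case.}} The functions $f_t$ are bounded, so $|X|\leq R=N\sum_t\sup|f_t|$. Let $\mathcal Z$ be the set of probability laws on $[-R,R]$ whose Laplace transform has no zero in the strip $v|\Im\lambda|<2\pi$. All these transforms equal $1$ at the origin, so Hurwitz's theorem shows that $\mathcal Z$ is closed under weak convergence.

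We may assume that the $\mu_t$ are probability measures, since positive densities can be absorbed in the $\phi_a$ and $W_t$. The product~\eqref{jpdf}, which we call $\omega$, is symmetric in the points of each level and vanishes when two of them coincide. Draw $n$ points from each $\mu_t$, all independently, and average $\omega X^j$ over all ways of choosing $N$ of the $n$ draws on every level. This average is a $U$-statistic with an integrable kernel. As $n\to\infty$ it converges in $L^1$ to $(N!)^TZ\,\E X^j$, since for a bounded kernel the variance is $O(1/n)$ and the general case follows by truncation. We fix a subsequence and a realisation for which convergence holds for all $j\geq0$.

Now order the draws on each level and label them by $1,\dots,n$. This defines ensembles on $\{1,\dots,n\}$ in which the law of $X$ converges weakly to the original one. The cyclic variation of each sampled function is at most $v(f_t)$. By Lemma~\ref{lem:approx} each of these finite ensembles is a limit of those treated above. All the laws concerned thus belong to $\mathcal Z$.
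\hfill$\square$

\subsection{Cumulants and the Normal Approximation}\label{sec:normal}

That a zero-free region forces a normal approximation of optimal order is due to Michelen and Sahasrabudhe~\cite{MS}, and to Eremenko and Fryntov~\cite{EF} for general real random variables. We follow their use of harmonic functions and reflection. Explicit constants come from the classical coefficient bound of Dieudonn\'e and Rogosinski for typically real functions.

{\bf Proof of Theorem~\ref{thm:clt}:}

Since $\sigma>0$, we have $v>0$. Put $b_0=\pi/v$, and let $|X|\leq R$. By Proposition~\ref{prop:strip}, the function $\Lambda(\lambda)=\log\E e^{\lambda X}$ with $\Lambda(0)=0$ is holomorphic for $|\Im\lambda|<2b_0$. Its real part $H$ satisfies $H(s+it)\leq H(s)$ and $|H(s)|\leq R|s|$.

Fix $0<b<b_0$. Harnack's inequality, applied to $R(|s|+2b_0)-H$ on the disc of radius $2b_0$ about $s\in\R$, shows that $H(s+it)=O(1+|s|)$ uniformly for $|t|\leq2b$. Consider the harmonic function
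\begin{equation}
H(s+it)-H\big(s+i(2b-t)\big),\qquad0\leq t\leq b .
\end{equation}
It vanishes for $t=b$, is non-negative for $t=0$, and grows at most linearly. By the Phragm\'en--Lindel\"of principle it is non-negative. Its $t$-derivative at $t=b$, which equals $-2\Im\Lambda'(s+ib)$, is therefore non-positive. Hence $\Im\Lambda'\geq0$ for $0\leq\Im\lambda<b_0$, and in particular
\begin{equation}
\Im\Lambda'(re^{i\alpha})=\sum_{j\geq1}\frac{\cum_{j+1}(X)}{j!}\,r^j\sin(j\alpha)\geq0\qquad(0<r<b_0,\ 0\leq\alpha\leq\pi).
\end{equation}
We integrate this against the non-negative functions $j\sin\alpha\pm\sin(j\alpha)$ and obtain $|\cum_{j+1}(X)|\,r^j/j!\leq j\sigma^2r$. Letting $r\to b_0$ proves~\eqref{cumulants}.

Let $F$ be the characteristic function of $(X-\E X)/\sigma$, and put $\epsilon=v/(\pi\sigma)$. For $|t|\leq1/(4\epsilon)$, Eq.~\eqref{cumulants} gives
\begin{equation}
\left|\log F(t)+\frac{t^2}2\right|\leq t^2\sum_{j\geq1}(\epsilon|t|)^j\leq\frac43\,\epsilon|t|^3\leq\frac{t^2}3 ,
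\end{equation}
so that $|F(t)-e^{-t^2/2}|\leq\frac43\epsilon|t|^3e^{-t^2/6}$. By Esseen's smoothing inequality~\cite[XVI.3]{Feller}, the left hand side of~\eqref{BE} is at most
\begin{equation}
\frac{4\epsilon}{3\pi}\int_\R t^2e^{-t^2/6}\,dt+\frac{24}{\pi\sqrt{2\pi}}\,4\epsilon<18\,\epsilon<\frac{6v}{\sigma}.
\end{equation}

Finally, let $X$ count the points of one level in an interval, so that $v\leq2$. By Proposition~\ref{prop:strip} the polynomial $\E z^X$ has no zeros outside $(-\infty,0]$. It equals $1$ at $z=1$, and is therefore a product of factors $1-p_j+p_jz$ with $0\leq p_j\leq1$. This is the Bernoulli representation.
\hfill$\square$

In particular, the count $X$ of one level in an interval satisfies
\begin{equation}\label{subpoisson}
\Var X\leq\min(\E X,\,N-\E X),
\end{equation}
and the local limit theorem of~\cite{FL}, whose proof uses only the location of the zeros, applies to it when the variance diverges. The information on the zeros also survives scaling limits.

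\begin{corollary}[Spectrum of the Limiting Kernels]\label{cor:kernel}\

Let $K_N$ be correlation kernels, with respect to the Lebesgue measure, of single levels of totally positive ensembles. Suppose that they converge uniformly on $J\times J$ to a continuous kernel $K$, where $J$ is a compact interval. Then all eigenvalues of $K$ on $L^2(J)$ lie in $[0,1]$.
\end{corollary}

{\bf Proof of Corollary~\ref{cor:kernel}:}

The generating function of the count in $J$ is the Fredholm determinant $\det(1+(z-1)K_N)$ on $J$. By Hadamard's inequality it converges locally uniformly to $\det(1+(z-1)K)$. By Hurwitz's theorem the limit has no zeros outside $(-\infty,0]$. An eigenvalue $\lambda\neq0$ produces the zero $z=1-1/\lambda$, whence $0<\lambda\leq1$.
\hfill$\square$

The corollary covers, for instance, the Pearcey kernel~\cite{TW} and the Meijer $G$-kernels~\cite{KZ}, which are scaling limits of the first two examples below.

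\subsection{Examples of Totally Positive Ensembles}\label{sec:examples}

We use the Harish-Chandra--Itzykson--Zuber integral~\cite{IZ},
\begin{equation}\label{HCIZ}
\mathcal I(x,y)=\int_{\U(N)}e^{\tr(\diag(x)U\diag(y)U^\dagger)}\,dU=\Big(\prod_{j=0}^{N-1}j!\Big)\frac{\det[e^{x_ay_b}]_{a,b=1}^N}{\Delta_N(x)\Delta_N(y)}.
\end{equation}
Since $\mathcal I>0$ for every $N$, all minors of the kernel $e^{xy}$ are positive. For fixed $y$, the function $\Delta_N(x)\mathcal I(x,y)$ is of the form $\det[\phi_a(x_b)]$ and is positive on ordered points. By l'H\^opital's rule this remains true when entries of $y$ coincide.

\subsubsection{Chains of Hermitian Matrices}\label{sec:chain}

Let $H_1,\dots,H_T$ be Hermitian $N\times N$ matrices with the weight
\begin{equation}\label{chain}
\exp\Big(-N\sum_{t=1}^T\tr V_t(H_t)+N\sum_{t=0}^T\tau_t\tr H_tH_{t+1}\Big),\qquad H_0=A,\quad H_{T+1}=UBU^\dagger .
\end{equation}
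Here $A$ and $B$ are fixed Hermitian matrices, $U$ is integrated over $\U(N)$, the $\tau_t$ are positive, and the $V_t:\R\to\R$ are any Borel functions for which the weight is integrable. Applying~\eqref{HCIZ} successively from the right end of the chain gives the form~\eqref{jpdf} for the eigenvalues~\cite{EM}, with $W_t(x,y)=e^{N\tau_txy}$ and $d\mu_t=e^{-NV_t(x)}dx$. The two end determinants are of the type just described, so the ensemble is totally positive.

The case $T=1$, $B=0$ is the model with an external source, and $T=2$, $A=B=0$ is the two-matrix model. Suitable quadratic potentials give non-intersecting Brownian bridges with arbitrary starting and end points.

\subsubsection{Products of Ginibre Matrices}\label{sec:Ginibre}

Let $A$ be a fixed invertible $N\times N$ matrix. Let $G_1,\dots,G_T$ be independent standard complex Gaussian matrices, where $G_t$ has size $(N+\nu_t)\times(N+\nu_{t-1})$ with $\nu_0=0$ and $\nu_t\geq0$. The squared singular values of $G_t\cdots G_1A$ form a Markov chain in $t$. By~\cite{KS}, its transition density from $x$ to $y$ at step $t$ is a constant multiple of
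\begin{equation}\label{Ginibre}
\frac{\Delta_N(y)}{\Delta_N(x)}\det\left[\frac{y_b^{\nu_t}e^{-y_b/x_a}}{x_a^{\nu_t+1}}\right]_{a,b=1}^N
\ \propto\ \Delta_N(y)^2\,\mathcal I(y,-x^{-1})\prod_{a=1}^N\frac{y_a^{\nu_t}}{x_a^{N+\nu_t}} .
\end{equation}
In the first expression the Vandermonde determinants telescope along the chain. The kernel has positive minors, because $-1/x$ increases on $(0,\infty)$. We thus obtain a totally positive ensemble with $\psi_a(x)=x^{a-1}$.

\subsubsection{Products of Unitary Matrices}\label{sec:unitary}

Kieburg, Li, Zhang and Forrester~\cite{KLZF} determined the effect on the eigenvalues of multiplying a unitary matrix by an independent matrix from a cyclic P\'olya ensemble with weight $\omega$. In terms of angles in $[0,2\pi)$, the transition density is a constant multiple of
\begin{equation}
\prod_{a<b}\frac{\sin((\theta_b'-\theta_a')/2)}{\sin((\theta_b-\theta_a)/2)}\ \det[W(\theta_a,\theta_b')]_{a,b=1}^N,
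\end{equation}
with the real kernel $W(\theta,\theta')=e^{i(N-1)(\theta'-\theta)/2}\omega(e^{i(\theta'-\theta)})$. Suppose that $\omega$ comes from a cyclic P\'olya frequency function of infinite odd or even order, according to the parity of $N$. By their definition of these functions, all minors of $W$ of orders $k\equiv N$ are then non-negative. The rank is infinite if $\omega$ has infinitely many non-zero Fourier coefficients. The product of sines is a determinant of real trigonometric functions, so Definition~\ref{def:TP} is satisfied.

It is shown in~\cite{KLZF} that the heat kernel is of this kind. Theorem~\ref{thm:clt} therefore applies to Brownian motion on $\U(N)$, observed at finitely many times. The starting point is arbitrary, with l'H\^opital's rule covering a degenerate initial spectrum.

\subsubsection{An Ensemble with Two Configurations}\label{sec:sharp}

Let $T=1$ and $E_1=\{1,\dots,2N\}$ with the counting measure, and put
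\begin{equation}
\phi_a=\mathbf 1_{\{2a-1,2a\}}\quad(a\leq N),\qquad\psi_a=\mathbf 1_{\{2a,2a+1\}}\quad(a<N),\qquad\psi_N=\mathbf 1_{\{2N\}}+(-1)^{N-1}\mathbf 1_{\{1\}} .
\end{equation}
Both determinants take only the values $0$ and $1$ on ordered points. The ensemble consists of the odd sites or of the even sites, each with probability $1/2$. The number $X$ of points at even sites is thus $0$ or $N$. It is not asymptotically normal, although the test function is bounded and $\sigma=N/2$ diverges. Here $v=2N$, and $\E e^{\lambda X}$ vanishes at $\lambda=2\pi i/v$. So the strip in Proposition~\ref{prop:strip} cannot be widened, and the condition $\sigma/v\to\infty$ cannot be weakened to $\sigma/v\geq 1/4$.

If we relabel the sites so that the even ones form an interval, we obtain a biorthogonal ensemble for which the central limit theorem fails for an interval. Positivity of the product of the two determinants is therefore not sufficient.

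\section{Eigenvalue Fluctuations of Coupled Matrices and Matrix Products}\label{sec:eigen}

This section proves Theorem~\ref{thm:eigen}. We first verify the form~\eqref{convex} for the matrix models and set up an integration by parts (subsection~\ref{sec:parts}). It is used once to bound the number of eigenvalues in short intervals (subsection~\ref{sec:local}), and once more to bound the variance from below (subsection~\ref{sec:variance}). Total positivity enters only in the passage to single eigenvalues (subsection~\ref{sec:single}). Throughout, $C$ denotes absolute constants.

\subsection{Convex Couplings and Integration by Parts}\label{sec:parts}

In the chain~\eqref{chain}, the matrix $H_t$ is coupled to its neighbours through the exponential of a linear function. Integrating out the other matrices and the eigenvectors of $H_t$ leaves the density~\eqref{convex}, with $E=\R$, $V=NV_t$ and a symmetric function $\Theta$ which is the Laplace transform of a positive measure on $\R^N$. By the second expression in~\eqref{Ginibre}, the same holds for the Ginibre product $G_T\cdots G_1A$, with $E=(0,\infty)$ and $V(y)=-\nu_T\log y$. In both cases $\Theta$ is logarithmically convex by H\"older's inequality. It is finite almost everywhere on $E^N$, hence everywhere on $E^N$ by convexity, and so it is smooth.

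We now consider a general density~\eqref{convex} under the hypotheses of Theorem~\ref{thm:eigen}. The inequality~\eqref{lower} is invariant under translations and dilations. Until it is proved we may therefore take $y=0$ and $\ell=1$, so that $V''\leq\kappa N$ on $(-1,1)$. Put $\mathcal U=\sum_aV(x_a)-\log\Theta$. If $\xi\in\R^N$ has $\xi_a=0$ whenever $|x_a|\geq1$, then
\begin{equation}\label{hessian}
\sum_{a,b}\xi_a\xi_b\,\partial_a\partial_b\,\mathcal U\leq\kappa N\sum_a\xi_a^2 .
\end{equation}
The gradient of the convex function $\log\Theta$ is monotone. Comparing $x$ with the point obtained by exchanging $x_a$ and $x_b$, and using the symmetry, we find $(x_a-x_b)(\partial_a-\partial_b)\log\Theta\geq0$. Hence
\begin{equation}\label{schur}
(x_a-x_b)(\partial_a\,\mathcal U-\partial_b\,\mathcal U)\leq\kappa N(x_a-x_b)^2\qquad(|x_a|,|x_b|<1).
\end{equation}

Fix a smooth function $0\leq\chi\leq1$ which equals $1$ on $[-1/2,1/2]$ and is supported in $(-3/4,3/4)$. Let $\xi=(\xi_a(x))$ be a smooth vector field with $\xi_a=0$ whenever $x_a$ is outside the support of $\chi$, and set
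\begin{equation}\label{score}
\mathcal D[\xi]=\sum_a\partial_a\xi_a+\sum_{a\neq b}\frac{\xi_a-\xi_b}{x_a-x_b}-\sum_a\xi_a\,\partial_a\,\mathcal U,\qquad\text{so that}\quad\mathcal D[\xi]\,p=\sum_a\partial_a(\xi_ap).
\end{equation}
Let $\E'$ be the expectation conditioned on the labels and positions of the points outside $(-3/4,3/4)$. The remaining points have a $C^2$ density on a compact cube. Integration by parts gives, for every $C^1$ function $F$ of these points,
\begin{equation}\label{parts}
\E'\big[F\,\mathcal D[\xi]\big]=-\E'\sum_a\xi_a\,\partial_aF .
\end{equation}
For $F=1$ this is a loop equation in the sense of~\cite{Joh}. The conditioning ensures that no integrability of the derivatives of $\Theta$ is needed. Below, $f[x,x']$ denotes the divided difference of $f$, with $f[x,x]=f'(x)$.

\subsection{The Number of Eigenvalues in Short Intervals}\label{sec:local}

We have no bound on the size of the force exerted by $\Theta$. We therefore choose a vector field for which only the sign in~\eqref{schur} matters.

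\begin{proposition}[Bound on the Local Density]\label{prop:local}\

Let $M(r)=\#\{a:|x_a|\leq r\}$. Then $(\E M(r)^3)^{1/3}\leq C\sqrt\kappa\,(Nr+1)$ for all $r\geq0$.
\end{proposition}

{\bf Proof of Proposition~\ref{prop:local}:}

Since $M$ is increasing and at most $N$, it suffices to treat $1/N\leq r\leq1/2$. Define
\begin{equation}
g(x)=\frac{\chi(x)}{x-ir},\qquad G=\sum_ag(x_a),\qquad w_a=\frac{\chi(x_a)}{x_a^2+r^2},\qquad B=\Im G=r\sum_aw_a ,
\end{equation}
and take
\begin{equation}
\xi_a=-\Im\big(\overline G\,g(x_a)\big)=r\sum_bw_aw_b(x_a-x_b).
\end{equation}
Symmetrising in $a$ and $b$, and using~\eqref{schur} and $w_bx_b^2\leq1$, we get
\begin{equation}\label{force}
\sum_a\xi_a\,\partial_a\,\mathcal U\leq\frac{\kappa Nr}2\sum_{a,b}w_aw_b(x_a-x_b)^2\leq\kappa Nr\sum_aw_a\sum_bw_bx_b^2\leq\kappa N^2B .
\end{equation}
A direct computation gives $\Im\big(\overline{g'(x_a)}\,g(x_a)\big)=rw_a^2$. The first two sums in~\eqref{score} therefore add up to
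\begin{equation}\label{repulsion}
-\Im\Big(\overline G\sum_{a,b}g[x_a,x_b]\Big)-r\sum_aw_a^2,\qquad\text{where}\quad r\sum_aw_a^2\leq\frac{B}{r^2}\leq N^2B .
\end{equation}

To evaluate the double sum, put $\widetilde g(x)=(1-\chi(x))/(x-ir)$ and $\widetilde G=\sum_a\widetilde g(x_a)$. The divided difference of $g+\widetilde g=1/(x-ir)$ is minus the product of its two values. Thus
\begin{equation}
-\sum_{a,b}g[x_a,x_b]=G^2+2G\widetilde G+Q,\qquad Q=\widetilde G^2+\sum_{a,b}\widetilde g[x_a,x_b].
\end{equation}
The function $\widetilde g$ vanishes on $[-1/2,1/2]$, so $|\widetilde g|+|\widetilde g'|\leq C$ and $|\Im\widetilde g|+|\Im\widetilde g'|\leq Cr$. Consequently $|Q|\leq CN^2$ and $|\Im Q|\leq CrN^2$. Moreover $\Im\widetilde G\geq0$ and $|G|\leq N/r$. The first term in~\eqref{repulsion} is hence
\begin{equation}
|G|^2B+2|G|^2\Im\widetilde G+\Re G\,\Im Q-B\Re Q\ \geq\ B^3-CN^3-CN^2B .
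\end{equation}
Together with~\eqref{force} this gives $\mathcal D[\xi]\geq B^3-C\kappa N^2B-CN^3$. Since $\E'\mathcal D[\xi]=0$ and $B$ is bounded, we obtain
\begin{equation}
\E B^3\leq C\kappa N^2(\E B^3)^{1/3}+CN^3 ,
\end{equation}
and so $(\E B^3)^{1/3}\leq C\sqrt\kappa N$. Every point in $[-r,r]$ contributes at least $1/(2r)$ to $B$. Thus $M(r)\leq2rB$, and the claim follows.
\hfill$\square$

\subsection{The Variance of the Counting Function}\label{sec:variance}

We displace the points by a logarithmic profile and apply the Cauchy--Schwarz inequality. This is the idea of Mermin's argument against crystalline order in two dimensions~\cite{Mermin}. By~\eqref{hessian}, the factor $\Theta$ can only lower the cost of the displacement.

{\bf Proof of Theorem~\ref{thm:eigen}, part (1):}

Let $n=\lfloor\log_2N\rfloor$, $\chi_j(x)=\chi(2^jx)$ and $f=\sum_{j=0}^{n-1}\chi_j$, so that $f(0)=n$. Let $Y=\mathcal D[\xi]$ for the field $\xi_a=f(x_a)$. We have $\E'Y=0$. Apply~\eqref{parts} with $F=Y$, and eliminate the first derivatives of $\log p$ by means of~\eqref{parts} for $F=1$ and the field $f(x_a)f'(x_a)$. This yields
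\begin{equation}\label{fisher}
\begin{split}
\E'Y^2&=\E'\Big[\sum_af'(x_a)^2-\sum_{a,b}f(x_a)f(x_b)\,\partial_a\partial_b\log p\Big]\\
&\leq\E'\Big[\sum_{a,b}f[x_a,x_b]^2+\kappa N\sum_af(x_a)^2\Big],
\end{split}
\end{equation}
where we used~\eqref{hessian}. The expression in the last bracket is bounded, so $Y$ is square integrable and $\E Y=0$.

We estimate the two sums. Since $f(x)^2\leq\sum_{j<n}(2j+1)\mathbf 1_{|x|\leq2^{-j}}$, Proposition~\ref{prop:local} gives $\E\sum_af(x_a)^2\leq C\sqrt\kappa N$. Next, $\chi_j[x,x']$ vanishes unless $\min(|x|,|x'|)\leq2^{-j}$, and
\begin{equation}
|\chi_j[x,x']|\leq\frac{C}{2^{-j}+\max(|x|,|x'|)} .
\end{equation}
This follows from the Lipschitz bound if the maximum is at most $2^{1-j}$. Otherwise, either the divided difference vanishes or $|x-x'|$ is at least half the maximum. For $j\leq k<n$ we conclude that
\begin{equation}
\sum_{a,b}\big|\chi_j[x_a,x_b]\,\chi_k[x_a,x_b]\big|\leq C\,M(2^{-k})\sum_bq(|x_b|),\qquad q(r)=\frac1{(2^{-j}+r)(2^{-k}+r)} .
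\end{equation}
The last sum equals $\int_0^\infty|q'(r)|M(r)\,dr$. By Minkowski's inequality and Proposition~\ref{prop:local}, its $L^2$ norm is at most
\begin{equation}
C\sqrt\kappa\Big(N\int_0^\infty q(r)\,dr+q(0)\Big)\leq C\sqrt\kappa\,N\,2^j(1+k-j),
\end{equation}
where we used $2^k\leq N$. The $L^2$ norm of $M(2^{-k})$ is at most $C\sqrt\kappa N2^{-k}$. Therefore
\begin{equation}
\E\sum_{a,b}f[x_a,x_b]^2\leq C\kappa N^2\sum_{0\leq j\leq k<n}(1+k-j)\,2^{j-k}\leq C\kappa N^2n ,
\end{equation}
and~\eqref{fisher} gives $\E Y^2\leq C\kappa^{3/2}N^2n$.

Finally, integrate $Yp=\sum_a\partial_a(f(x_a)p)$ over the set $x_b\leq0$, first conditionally on the outer points. Only the term $a=b$ contributes, and it gives $f(0)$ times the density of $x_b$ at $0$. Summing over $b$ we find $\E[h(0)Y]=n\rho(0)$. The Cauchy--Schwarz inequality now shows that
\begin{equation}
n^2\rho(0)^2\leq\Var h(0)\cdot\E Y^2\leq C\kappa^{3/2}N^2n\,\Var h(0).
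\end{equation}
Since $n\geq\frac12\log N$, this is~\eqref{lower}.
\hfill$\square$

\subsection{Fluctuations of Single Eigenvalues}\label{sec:single}

The passage from the counting function to an eigenvalue uses the identity $\{x_{(k)}\leq y\}=\{h(y)\geq k\}$, as in~\cite{Gust}. The bound~\eqref{subpoisson} replaces the asymptotic formula for the variance that is used there.

{\bf Proof of Theorem~\ref{thm:eigen}, part (2):}

If $y\in I$ and $\rho(y)\geq\delta N$, then part (1) gives $\Var h(y)\geq c'^2\delta^2\log N$, which diverges. By~\eqref{BE} with $v\leq2$, the standardised variable $h(y)$ is within Kolmogorov distance $12/(c'\delta\sqrt{\log N})$ of the normal law. This is the first assertion.

The function $m$ is continuous and increases from $0$ to $N$. For $[k-1,k]\subset m(I)$, let $I_k=\{y\in I:k-1<m(y)<k\}$. These sets are disjoint, and $\int_{I_k}\rho=1$. Call $k$ exceptional if $\rho<\delta N$ throughout $I_k$. In that case $|I_k|\geq1/(\delta N)$, so there are at most $\delta N|I|$ exceptional indices. For any other $k$, choose $y_k\in I_k$ with $\rho(y_k)\geq\delta N$, and put $\sigma_k^2=\Var h(y_k)$.

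Fix $s\in\R$. By~\eqref{subpoisson} we have $\sigma_k^2\leq\min(k,N-k+1)$. Since $\sigma_k\to\infty$ uniformly in $k$, it follows that $0<k+s\sigma_k<N$ for large $N$. Let $y$ be the largest solution of $m(y)=k+s\sigma_k$. Then
\begin{equation}
\Prob\big(m(x_{(k)})\leq k+s\sigma_k\big)=\Prob\big(h(y)\geq k\big)=\Prob\left(\frac{h(y)-m(y)}{\sigma_k}\geq-s\right).
\end{equation}
Up to its sign, $h(y)-h(y_k)$ counts the points in an interval. By~\eqref{subpoisson} its variance is at most $|m(y)-m(y_k)|\leq|s|\sigma_k+1=o(\sigma_k^2)$. Thus $(h(y)-m(y))/\sigma_k$ has the same limit law as $(h(y_k)-m(y_k))/\sigma_k$. The probability above therefore tends to $\mathcal N(s)$, uniformly in $k$. Monotonicity in $s$ and the continuity of $\mathcal N$ give~\eqref{single}.
\hfill$\square$

\begin{remark}[Consequences for the Matrix Models]\

(1) Suppose that in the chain~\eqref{chain} the potential $V_t$ is a fixed $C^2$ function. The other potentials, the couplings, the sources and the length of the chain may depend on $N$ in any way. Theorem~\ref{thm:eigen} then applies to $H_t$ on every compact interval. If the mean empirical measures of $H_t$ are tight, we may let the interval grow slowly with $N$. It follows that all but $o(N)$ of its unfolded eigenvalues are asymptotically normal.

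(2) For the product $G_T\cdots G_1A$ with $\nu_T\leq N$, we can take $I=\{y\}$, $\ell=y/2$ and $\kappa=1$. This gives
\begin{equation}
\Var h(y)\geq\frac c4\left(\frac{y\rho(y)}N\right)^2\log N\qquad(y>0)
\end{equation}
for every $A$ and every number of factors. Now let $A$ be the identity, let $T$ and the $\nu_t$ be fixed, and let $y=N^Ty_0$ with $0<y_0<(T+1)^{T+1}/T^T$. By~\cite[Theorem~1.1]{LWZ}, the quantity $y\rho(y)/N$ has a positive limit. The counting function is therefore asymptotically normal at every point of the bulk, with an error $O(1/\sqrt{\log N})$ in the Kolmogorov distance.
\end{remark}

\end{document}
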